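\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pos}{\mathbf{pos}}
\newcommand{\ud}{\triangleq}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Pst}{P_{\mathrm{stsim}}}
\newcommand{\nabs}{|{\to^{\exists}}|}
\newcommand{\SSA}{\mathit{SSA}}
\newcommand{\Lazy}{\mathit{LazySSA}}
\newcommand{\Refine}{\mathit{Refine}}
\newcommand{\Update}{\mathit{Update}}
\newcommand{\fbot}{\mathrm{bot}}
\newcommand{\fmiss}{\mathrm{miss}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Bottom}{Bottom}
\DeclareMathOperator{\Miss}{Miss}
\DeclareMathOperator{\Wit}{Wit}
\newcommand{\proofof}[1]{\par\medskip\noindent\emph{Proof of #1.}\ }

\begin{document}

\title{Computing Stuttering Simulations\\ by Counting Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
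\maketitle

\begin{abstract}
Stuttering simulation compares the states of a system while ignoring
steps that change nothing observable. Ranzato and Tapparo [2009] proved
that this preorder and its equivalence can be computed in
$O(p^2(m+p\nabs))$ time and $O(np\log n)$ space on a total Kripke
structure with $n$ states, $m$ transitions, $p$ equivalence classes and
$\nabs$ transitions between classes. We give a short, self-contained
proof of this theorem. The search for a refiner, which is the difficult
part of the original argument, is replaced by lookups in one matrix of
counters. The proof also lowers the time bound to $O(p^2m)$.
\end{abstract}

\section{Introduction}

\paragraph{\textbf{The Problem.}}
A specification written without the next-time operator, as
Lamport~\cite{lam83} recommended, cannot count the steps between two
observable changes. The behavioral relations that match such
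specifications are the \emph{stuttering} ones~\cite{bcg88,dnv95,gv90}.
This paper concerns divergence blind stuttering simulation on a finite
Kripke structure $(\Sigma,\to,\ell)$. Informally, $t$ stuttering
simulates $s$ if the two states carry the same label and $t$ can answer
each move $s\to s'$ by walking through states that simulate $s$ until it
arrives at one that simulates $s'$. The task is to compute the partition
$\Pst$ of $\Sigma$ into classes of states that simulate each other,
together with the order between these classes. We write
$$n\ud|\Sigma|,\qquad m\ud|{\to}|,\qquad p\ud|\Pst|,$$
and $\nabs$ for the number of ordered pairs of classes joined by a
transition. Reduction by this equivalence pays off when $p$ is much
smaller than $n$, so one looks for bounds that take advantage of a
small $p$.

\paragraph{\textbf{State of the Art.}}
Stuttering bisimulation can be computed in $O(nm)$ time by Groote and
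Vaandrager's algorithm~\cite{gv90}, and in $O(m\log n)$ time by its
successors~\cite{gjkw17}. For ordinary simulation, the $O(nm)$ bound of
Henzinger et al.~\cite{hhk95} has been improved by replacing $n$ with the
number of simulation classes~\cite{rt07,cece17}. For stuttering
simulation, Bulychev et al.~\cite{bkz07} use games and obtain $O(m^2)$
time and space, and minimization is the subject of von B\"uttner's
thesis~\cite{but11}.

The only bounds in terms of $p$ that we know of are those of Ranzato and
Tapparo~\cite[Theorems~4.2 and~6.1]{rt09}: when $\to$ is total, the
problem is solved in
\begin{equation}\label{eq-rt}
O(p^2(m+p\nabs))\ \text{time}\qquad\text{and}\qquad
O(np\log n)\ \text{space}.
\end{equation}
Their algorithm $\SSA$ shrinks a candidate preorder $O(p^2)$ times. Each
time it searches afresh for a \emph{refiner}, that is, a pair of blocks
that violates the simulation condition. The difficulty lies in making
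this search fast. It rests on a characterization of refiners by local
bottom states and bottom blocks~\cite[Theorem~5.2]{rt09}, which applies
to a pair only if the candidate relation is transitive and no larger pair
is a refiner. The proof therefore has to maintain transitivity and a
topological order of the blocks, to update two tables and two families of
lists, and to justify a further pruning of the search.

\paragraph{\textbf{Main Contributions.}}
We prove Ranzato and Tapparo's theorem without that characterization and
without the machinery that supports it. Our algorithm $\Lazy$ works on
any finite Kripke structure, total or not, in
$$O(p^2(n+m))\ \text{time}\qquad\text{and}\qquad
O(np+(n+p^2)\log n)\ \text{space},$$
and these bounds imply~\eqref{eq-rt}. The proof has two steps.

\begin{itemize}
\item[(1)] Each block $B$ of a partition carries a set $\Sim(B)$ of
candidate simulators, and one block is refined at a time. The sets
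$\Sim(B)$ remain upward closed for the preorder that we are computing.
This gives both correctness and a bound of $p^2$ on the number of
iterations.

\item[(2)] Two blocks $B,C$ joined by a transition violate the simulation
condition exactly when a set determined by $\Sim(B)$ meets a set
determined by $\Sim(C)$. We store the sizes of all these intersections.
Since $\Sim(B)$ only shrinks, the two sets that it determines undergo at
most $3n$ insertions and deletions in the whole run, and each of them
affects one row or one column of counters. Thus all the counting costs
$O(np^2)$.
\end{itemize}

The use of counters in step~(2) is what is new here. The other
ingredients have earlier sources, although we prove all that we need of
them. The refinement rule of step~(1) is that of Henzinger et al.'s
symbolic procedure~\cite{hhk95}, adapted to stuttering; candidate sets
are also refined one at a time in~\cite{gmr22}. Lemma~\ref{lem-closed}
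isolates the path-lifting argument behind~\cite[Theorem~3.1]{rt09}.
Lemma~\ref{lem-bottom} is a variant of the elementary bottom state
criterion of~\cite[Lemma~5.1]{rt09}. That criterion, and the idea of
charging work to the moment at which a state becomes bottom, go back
to~\cite{gv90}. The one result used without proof is that the strongly
connected components of a graph can be found in linear time with a
constant number of words per vertex~\cite{tar72}.

\section{Background}

\paragraph{\textbf{Notation.}}
A Kripke structure $(\Sigma,\to,\ell)$ has a finite set of states
$\Sigma$, a transition relation ${\to}\subseteq\Sigma\times\Sigma$ and a
labeling $\ell$ of the states. It is total if every state has a
successor. For $U\subseteq\Sigma$, let
$\pre(U)\ud\{s\mid\exists t\in U.\ s\to t\}$. For a relation $R$, let
$R(s)\ud\{t\mid(s,t)\in R\}$. The block of a partition $P$ in which $s$
lies is $P(s)$, and $P_\ell$ is the partition of $\Sigma$ by labels.

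We measure costs as in~\cite{rt09}. The input consists of $P_\ell$ and
the predecessor lists of the states. Operations on words of $O(\log n)$
bits take constant time. Space is counted in bits and excludes the input,
which we never modify.

\paragraph{\textbf{Stuttering Simulation.}}
A relation $R\subseteq\Sigma\times\Sigma$ is a (divergence blind)
\emph{stuttering simulation} if each $(s,t)\in R$ satisfies:
\begin{itemize}
\item[(1)] $\ell(s)=\ell(t)$;
\item[(2)] for each $s\to s'$ there is a path $t=t_0\to\cdots\to t_j$,
with $j\geq0$, such that $(s,t_i)\in R$ for all $i<j$ and
$(s',t_j)\in R$.
\end{itemize}
The union of all stuttering simulations is again one, and we denote it by
$\leq$. It is well known to be a preorder (the appendix includes a short
proof). The equivalence classes of ${\leq}\cap{\geq}$ are called simply
\emph{classes}, and they form $\Pst$. The required output is the
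\emph{partition-relation pair} $\langle\Pst,\tle\rangle$ in which
$\Pst(s)\tle\Pst(t)$ iff $s\leq t$.

For $U,V\subseteq\Sigma$, a \emph{$(U,V)$-path} is a path
$s_0\to\cdots\to s_k$, with $k\geq0$, such that $s_i\in U$ for all $i<k$
and $s_k\in V$. As in~\cite{gv90,rt09}, let
$$\pos(U,V)\ud\{s\in U\mid\text{some $(U,V)$-path starts at $s$}\}.$$
A backward search inside $U$ from $U\cap(V\cup\pre(V))$ computes this set
in $O(n+m)$ time. Condition~(2) holds for all pairs in $R$ exactly when
\begin{equation}\label{eq-sim}
R(x)\subseteq\pos(R(x),R(y))\quad\text{for every transition }x\to y.
\end{equation}
The proofs of all the statements below are in Appendix~\ref{app}.

\section{Basic Algorithm}

Call $U\subseteq\Sigma$ \emph{closed} if $s\in U$ and $s\leq t$ imply
$t\in U$. The blocks of $P_\ell$ are closed, an intersection of closed
sets is closed, and every closed set is a union of classes.

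\begin{lemma}\label{lem-closed}
If $U$ and $V$ are closed, then so is $\pos(U,V)$.
\end{lemma}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
\begin{tabbing}
00\quad\=\qquad\=\qquad\=\kill
$\Lazy(\text{Partition }P_\ell)\ \{$\\
1\>$P:=P_\ell$;\\
2\>\textbf{forall} $B\in P$ \textbf{do}
   $\{\,\Sim(B):=B$; $\Update(B)$;$\,\}$\\
3\>\textbf{while} there is a refiner $x\to y$ \textbf{do}\\
4\>\>$S:=\pos(\Sim(P(x)),\Sim(P(y)))$;\\
5\>\>$\Refine(P(x),S)$;\\
$\}$\\[4pt]
$\Refine(\text{Block }B,\ \text{Set }S)\ \{$\\
6\>\textbf{if} $B\not\subseteq S$ \textbf{then}\\
7\>\>move the states of $B\sm S$ from $B$ to a new block $B'$ of $P$;\\
8\>\>$\Sim(B'):=\Sim(B)$; $\Update(B')$;\\
9\>$\Sim(B):=\Sim(B)\cap S$; $\Update(B)$;\\
$\}$
\end{tabbing}
\end{minipage}}
\caption{The algorithm $\Lazy$.}\label{fig-lazy}
\end{figure}

The algorithm in Figure~\ref{fig-lazy} keeps a partition $P$ and, for
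each $B\in P$, a set of states $\Sim(B)$. Together they represent the
candidate relation
$$R\ud\textstyle\bigcup_{B\in P}B\times\Sim(B),$$
so that $R(x)=\Sim(P(x))$. We do not require $R$ to be transitive. A
transition $x\to y$ is a \emph{refiner} if it violates~\eqref{eq-sim},
that is, if
$$\pos(\Sim(P(x)),\Sim(P(y)))\neq\Sim(P(x)).$$
The function $\Update$ changes neither $P$ nor $\Sim$, and can be ignored
until Section~\ref{sec-impl}. The invariant of the algorithm is the
following.
\begin{quote}
(Inv)\quad Each $B\in P$ is a nonempty union of classes, and $\Sim(B)$ is
a closed set that contains $B$ and lies within one block of $P_\ell$.
\end{quote}
In particular, (Inv) gives $|P|\leq p$. Say that a call $\Refine(B,S)$ is
\emph{proper} if $S$ is closed, $B\cap S\neq\varnothing$ and
$\Sim(B)\not\subseteq S$.

\begin{lemma}\label{lem-inv}
{\rm (Inv)} holds after line~2. Any subsequent sequence of proper calls
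preserves it and has length at most $p^2$.
\end{lemma}

Lemma~\ref{lem-closed} ensures that the calls at line~5 are proper, and
this leads to correctness.

\begin{theorem}[\textbf{Correctness}]\label{th-correct}
$\Lazy$ stops after at most $p^2$ iterations. At that point $P=\Pst$ and,
for all $s,t\in\Sigma$, $s\leq t$ iff $t\in\Sim(P(s))$.
\end{theorem}

\section{Bottom Components}

It remains to recognize refiners without computing $\pos$ for every
transition. A transition is \emph{inert} if its two ends have the same
label. By a \emph{component} we mean a strongly connected component,
possibly a single state, of the graph on $\Sigma$ formed by the inert
transitions. With $K$ ranging over components, define for
$U\subseteq\Sigma$:
\begin{align*}
\Bottom(U)&\ud\{K\mid K\subseteq U,\ K\cap\pre(U\sm K)=\varnothing\},\\
\Miss(U)&\ud\{K\mid K\cap(U\cup\pre(U))=\varnothing\}.
\end{align*}
Once each state is tagged with its component, one scan of the states and
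transitions computes both sets.

\begin{lemma}\label{lem-bottom}
Let $U$ be a closed subset of a block of $P_\ell$ and let
$V\subseteq\Sigma$. Then $\pos(U,V)\neq U$ iff
$\Bottom(U)\cap\Miss(V)\neq\varnothing$.
\end{lemma}

We call the components in this intersection \emph{witnesses}. For
example, let the states $1,2,3$ share a label, let $4$ have another one,
and let the transitions be $1\to2$, $1\to3$ and $2\to4$. For
$U=\{1,2,3\}$ and $V=\{4\}$ we get $\Bottom(U)=\{\{2\},\{3\}\}$ and
$\Miss(V)=\{\{1\},\{3\}\}$. The witness $\{3\}$ shows that $2\to4$ is
initially a refiner, and indeed $\pos(U,V)=\{1,2\}$.

\section{Implementation}\label{sec-impl}

\subsection{Data Structures}

\begin{itemize}
\item[(i)] Each state stores its component, which is computed once at the
start, and its current block.

\item[(ii)] A block $B$ is a record with three bit vectors: $\Sim(B)$,
indexed by states, and $B.\fbot$ and $B.\fmiss$, indexed by components.
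We identify bit vectors with sets. When $B$ loses states at line~7 it
keeps its record, and a new record is made for $B'$.

\item[(iii)] An integer matrix $\Wit$, indexed by pairs of blocks,
satisfies
\begin{equation}\label{eq-wit}
\Wit(B,C)=|B.\fbot\cap C.\fmiss|
=\textstyle\sum_K B.\fbot[K]\cdot C.\fmiss[K].
\end{equation}
\end{itemize}
A record created at line~1 or~7 starts with empty $\fbot$ and $\fmiss$
and with a zero row and column in $\Wit$, in agreement
with~\eqref{eq-wit}.

\subsection{$\Update$ Function}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
\begin{tabbing}
00\quad\=\qquad\=\qquad\=\kill
$\Update(\text{Block }B)\ \{$\\
10\>$X:=\Bottom(\Sim(B))$;\quad $Y:=\Miss(\Sim(B))$;\\
11\>\textbf{forall} components $K$ \textbf{such that}
    $B.\fbot[K]\neq X[K]$ \textbf{do}\\
12\>\>$d:=X[K]-B.\fbot[K]$;\quad $B.\fbot[K]:=X[K]$;\\
13\>\>\textbf{forall} $C\in P$ \textbf{do}
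    $\Wit(B,C):=\Wit(B,C)+d\cdot C.\fmiss[K]$;\\
14\>\textbf{forall} components $K$ \textbf{such that}
    $B.\fmiss[K]\neq Y[K]$ \textbf{do}\\
15\>\>$d:=Y[K]-B.\fmiss[K]$;\quad $B.\fmiss[K]:=Y[K]$;\\
16\>\>\textbf{forall} $A\in P$ \textbf{do}
    $\Wit(A,B):=\Wit(A,B)+d\cdot A.\fbot[K]$;\\
$\}$
\end{tabbing}
\end{minipage}}
\caption{Maintaining the number of witnesses.}\label{fig-update}
\end{figure}

The function in Figure~\ref{fig-update} sets $B.\fbot$ to
$\Bottom(\Sim(B))$ and $B.\fmiss$ to $\Miss(\Sim(B))$, one bit at a time.
After each flip it restores~\eqref{eq-wit} by correcting the row or the
column of $B$. Every assignment to $\Sim(B)$ is followed by $\Update(B)$.
Hence, by (Inv) and Lemma~\ref{lem-bottom}, whenever line~3 is reached,
\begin{equation}\label{eq-test}
\text{a transition }x\to y\text{ is a refiner}
\quad\text{iff}\quad\Wit(P(x),P(y))>0.
\end{equation}
Line~3 just applies this test to every transition.

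\subsection{Complexity}

Apart from the maintenance of $\Wit$, an iteration takes linear time. The
maintenance is cheap overall because no bit of a vector $\fbot$ or
$\fmiss$ flips more than twice.

\begin{theorem}[\textbf{Complexity}]\label{th-complexity}
$\Lazy$ computes $\langle\Pst,\tle\rangle$ in $O(p^2(n+m))$ time and
$O(np+(n+p^2)\log n)$ space. In particular, on total Kripke structures it
takes $O(p^2m)$ time and $O(np\log n)$ space, and so meets the
bounds~\eqref{eq-rt}.
\end{theorem}

\subsection{Adapting the Proof to SSA}

Theorems~\ref{th-correct} and~\ref{th-complexity} complete the result. We
add that the argument also covers the refinement scheme of $\SSA$
itself~\cite[Section~4.1]{rt09}. That scheme splits \emph{every} block by
$S$, and intersects with $S$ the candidate set of every resulting block
inside $S$. A block $D$ is unaffected if $D\cap S=\varnothing$ or
$\Sim(D)\subseteq S$. The scheme is therefore obtained by replacing
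line~5 with
\begin{center}
\textbf{forall} $D\in P$ \textbf{such that} $D\cap S\neq\varnothing$ and
$\Sim(D)\not\subseteq S$ \textbf{do} $\Refine(D,S)$.
\end{center}

\begin{corollary}\label{cor-ssa}
With the data structures above, the scheme of $\SSA$ computes
$\langle\Pst,\tle\rangle$ in $O(p^2(n+m+p^2))$ time and $O(np\log n)$
space. On total Kripke structures it meets the bounds~\eqref{eq-rt}.
\end{corollary}

\section{Conclusion}

Ranzato and Tapparo's bounds follow from two monotonicity arguments. The
candidate relation loses a pair of classes at every iteration, and a
component enters and leaves the bottom of a shrinking set at most once.
The second fact makes it affordable to count the witnesses for all pairs
of blocks, which removes both the ordered search for refiners and the
term $p^3\nabs$ that it contributes to the running time. We have not
treated two side topics of~\cite{rt09}, namely the bound for checking a
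given preorder and the sketched extension to labeled transition systems.

\appendix
\section{Appendix}\label{app}

\proofof{Lemma~\ref{lem-closed}}
Let $W$ be the set of states at which some $(U,V)$-path starts. Since
$\pos(U,V)=U\cap W$, it suffices to show that $W$ is closed. Let
$s\leq t$ and let a $(U,V)$-path of length $k$ start at $s$. We prove
$t\in W$ by induction on $k$. If $k=0$ then $s\in V$, so
$t\in V\subseteq W$. If $k>0$ then $s\in U$; let $s\to s'$ be the first
step of the path. There is a path $t=t_0\to\cdots\to t_j$ with
$s\leq t_i$ for $i<j$ and $s'\leq t_j$. The states $t_i$ with $i<j$ lie
in $U$ because $U$ is closed, and $t_j\in W$ by induction. Hence
$t\in W$. \qed

\medskip
This proof does not use that $\leq$ is a preorder, and in fact yields it.
Let $Q$ be the reflexive and transitive closure of $\leq$. Then $Q(x)$ is
the least closed set containing $x$, so $Q(x)\subseteq P_\ell(x)$. If
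$x\to y$, the closed set $\pos(Q(x),Q(y))$ contains $x$ and therefore
$Q(x)$. By~\eqref{eq-sim}, $Q$ is a stuttering simulation, so
$Q={\leq}$.

\proofof{Lemma~\ref{lem-inv}}
(Inv) holds after line~2 because the blocks of $P_\ell$ are closed.
Consider a proper call $\Refine(B,S)$, and let $B$ and $U=\Sim(B)$ denote
the values before the call. The call replaces $B$ by the nonempty block
$B\cap S$, with candidate set $U\cap S$, and, if $B\sm S$ is nonempty, by
the block $B\sm S$, with candidate set $U$. Since $S$ is closed, both
blocks are unions of classes and both candidate sets are closed. Each
candidate set contains its block and is a subset of $U$. So (Inv) is
preserved.

By (Inv), $R$ is always a union of products $E\times F$ of two classes,
and there are $p^2$ such products. The call adds nothing to $R$ and
removes the nonempty set $(B\cap S)\times(U\sm S)$. Hence there are at
most $p^2$ calls. \qed

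\proofof{Theorem~\ref{th-correct}}
Suppose that (Inv) holds and that $x\to y$ is a refiner. The set $S$ of
line~4 is closed by Lemma~\ref{lem-closed}. It contains $x$, because
$x\in\Sim(P(x))$ and $y\in\Sim(P(y))$. It is strictly contained in
$\Sim(P(x))$, because $x\to y$ is a refiner. Thus the call at line~5 is
proper. By Lemma~\ref{lem-inv}, the loop stops after at most $p^2$
iterations, and (Inv) still holds.

At that point $R$ satisfies~\eqref{eq-sim} and, by (Inv), relates only
states with equal labels. So $R$ is a stuttering simulation, and
$R\subseteq{\leq}$. Conversely, each $R(s)$ is closed and contains $s$,
so ${\leq}\subseteq R$. Finally, two states of a block $B$ are related by
$R$ in both directions, since $B\subseteq\Sim(B)$. Hence the union of
classes $B$ is a single class, and $P=\Pst$. \qed

\proofof{Lemma~\ref{lem-bottom}}
$(\Leftarrow)$ Let $K\in\Bottom(U)\cap\Miss(V)$ and suppose that a
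$(U,V)$-path starts in $K$. No transition leads from $K$ to $U\sm K$, so
all its states, except possibly the last, are in $K$. Then $K$ meets $V$
or $\pre(V)$, which contradicts $K\in\Miss(V)$. Hence
$K\subseteq U\sm\pos(U,V)$.

$(\Rightarrow)$ We first show that $U$ is a union of components. If
$s\to t$ is inert, then the identity relation together with the pair
$(t,s)$ is a stuttering simulation, since $s$ answers a move $t\to t'$ by
$s\to t\to t'$. Thus $t\leq s$, so $t\in U$ implies $s\in U$. It follows
that $U$ contains every component that it meets.

All transitions inside $U$ are inert. Therefore the components contained
in $U$, with the transitions between distinct ones, form a finite acyclic
graph, and its sinks are the members of $\Bottom(U)$. So each $s\in U$
can reach, without leaving $U$, every state of some $K\in\Bottom(U)$. If
$\Bottom(U)\cap\Miss(V)=\varnothing$, then one of these states is in
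$V\cup\pre(V)$, whence $s\in\pos(U,V)$. In that case $\pos(U,V)=U$. \qed

\proofof{Theorem~\ref{th-complexity}}
\textbf{Time Complexity.}
The components are found in $O(n+m)$ time~\cite{tar72}. Records are never
deleted, so at most $p$ are created. Enlarging $\Wit$ by copying it for
each new record costs $O(p^3)$ in total, and $p\leq n$.

Leave aside this copying and the loops at lines~13 and~16. Then
initializing a block takes $O(n+m)$ time. So does an iteration, which
consists of the test~\eqref{eq-test} on each transition, one computation
of $\pos$, and a constant number of scans of the states and transitions.
There are at most $p^2$ iterations by Theorem~\ref{th-correct}, which
gives $O(p^2(n+m))$.

Lines~13 and~16 cost $O(p)$ per flipped bit. Fix a record $B$ and a
component $K$. From its first assignment on, the set $U=\Sim(B)$ only
shrinks. Hence the condition $K\subseteq U$ can only turn from true to
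false, while the conditions
$$K\cap\pre(U\sm K)=\varnothing\qquad\text{and}\qquad
K\cap(U\cup\pre(U))=\varnothing$$
can only turn from false to true. The bit $B.\fbot[K]$ starts at $0$ and
records the conjunction of the first two conditions, which holds during a
single, possibly empty, interval of time. So it flips at most twice. The
bit $B.\fmiss[K]$ starts at $0$ and records the third condition, so it
flips at most once. In all there are at most $3np$ flips, and they cost
$O(np^2)$.

At the end we pick one state in each block $C$, and set $B\tle C$ iff
that state belongs to $\Sim(B)$. This takes $O(n+p^2)$ time and gives the
required output by Theorem~\ref{th-correct}.

\smallskip\noindent
\textbf{Space Complexity.}
The bit vectors occupy $O(np)$ bits. The entries of $\Wit$ are at most
$n$, so the matrix occupies $O(p^2\log n)$ bits, and $\tle$ occupies
$p^2$. The tags of the states and the workspace of the graph searches
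occupy $O(n\log n)$ bits.

\smallskip
The last sentence of the theorem follows from $p\leq n$ and from the fact
that $n\leq m$ in a total structure. \qed

\proofof{Corollary~\ref{cor-ssa}}
A call $\Refine(D,S)$ leaves the other blocks and their candidate sets
unchanged, and $S$ is closed by Lemma~\ref{lem-closed}. Hence all calls
are proper. Each iteration makes at least one, for $D=P(x)$. By
Lemma~\ref{lem-inv} there are at most $p^2$ calls in the whole run, and
the proofs of Theorems~\ref{th-correct} and~\ref{th-complexity} carry
over. The only additional cost is that of selecting the blocks $D$.

Between iterations, every $\Sim(D)$ is a union of blocks of $P$. This is
true initially, and it is preserved because $S$ is a union of blocks at
the end of its iteration. Before making the calls of an iteration, we
pick a state in each block and note which blocks meet $S$ and which meet
$\Sigma\sm S$, in $O(n)$ time. Then $\Sim(D)\not\subseteq S$ iff
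$\Sim(D)$ contains the chosen state of a block that meets $\Sigma\sm S$.
The selection thus costs $O(n+p^2)$ per iteration, which gives the stated
time. In a total structure $n\leq m$ and $p\leq\nabs$, so this time is
within~\eqref{eq-rt}. \qed

\end{document}
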